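\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spec}{Spec}
\def\Db{\mathrm{D}^{\mathrm b}}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cY{\mathcal Y}

\begin{document}
\title{\textbf{Donaldson--Thomas invariants at the Landau--Ginzburg point of a complete intersection}}
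\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landau--Ginzburg phase of the intersection $X_{3,3}$ of two cubics in $\P^5$ is a family of cubic singularities over a projective line. The stable matrix factorizations of these singularities give complexes on $X_{3,3}$ whose Chern characters lie in a hexagonal lattice. For a very general $X_{3,3}$ and every primitive vector of this lattice, we show that these complexes have a proper moduli space, and we compute its Donaldson--Thomas invariant. The invariants are Fourier coefficients of one explicit modular form of weight $-1$, the Noether--Lefschetz series of cubic fourfolds divided by the discriminant. Modularity of this kind is predicted by string theory, although $X_{3,3}$ has Picard rank one and admits no K3 fibration.
\end{abstract}

\tableofcontents

\section{Introduction}

The Landau--Ginzburg/Calabi--Yau (LG/CY) correspondence compares two boundary points of the K\"ahler moduli space of a Calabi--Yau complete intersection. One carries the geometry of the variety, and the other carries a Landau--Ginzburg model built from its equations. For the intersection $X_{3,3}$ of two cubics in $\P^5$, Clader \cite{Cla} related the genus-$0$ curve-counting theories at the two points by analytic continuation. Following Chiodo--Iritani--Ruan \cite{CIR}, Zhao \cite{Zha} showed that this continuation is induced by Orlov's equivalence between matrix factorizations and coherent sheaves.

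An equivalence of categories does not say which objects are stable, or how many of them there are. At the large volume point the stable objects are counted by Donaldson--Thomas (DT) invariants. In this paper we carry out the count at the Landau--Ginzburg point.

\subsection{The problem}

Let $W_1,W_2$ be very general cubic forms in six variables, with common zero locus $X=X_{3,3}$. The Landau--Ginzburg model is the family of singularities $W_t=t_1W_1+t_2W_2$, $t\in\P^1$. By Orlov's theorem \cite{Orl}, the graded matrix factorizations of $W_t$ form the Kuznetsov component $\cA_t$ of the cubic fourfold $Y_t=\{W_t=0\}$.

When $Y_t$ is smooth, $\cA_t$ is a K3 category with a distinguished stability condition \cite{BLMS}. We extend this stability condition to the $192$ nodal members of the pencil. If $F\in\cA_t$ is stable, we call $F|_X\in\Db(X)$ a \emph{vertical stable complex}.

Let $p$ be the hyperplane class. The Chern characters of vertical stable complexes lie in the lattice
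\begin{equation}\label{lattice}
\Gamma=\Big\{\gamma_{a,b}=\frac{3(a+be^p)}{1+e^p+e^{2p}}\ :\ a,b\in\Z\Big\},
\qquad \gamma_{a,b}^2:=\tfrac23(a^2-ab+b^2).
\end{equation}
The class $\gamma_{a,b}$ has rank $a+b$. In the notation of \cite{Zha}, $\Gamma\otimes\C$ is spanned by $\mathbb U_0(H^{(1)})$ and $\mathbb U_0(H^{(2)})$, where $\mathbb U_0$ is the analytic continuation map. It is the plane fixed by the unipotent part of the monodromy at the Landau--Ginzburg point. Our problem is to count the vertical stable complexes in each class $\gamma\in\Gamma$.

\subsection{Sheaf-counting theories}

For K3 fibrations, Maulik--Pandharipande \cite{MP} related curve counts to Noether--Lefschetz numbers, and Gholampour--Sheshmani \cite{GS} did the same for sheaves supported on fibres. The latter treat smooth fibrations, and sheaves of rank one on nodal fibrations. See \cite{BCD,DPS} for the conjectural picture in higher rank, and \cite{SS} for a recent study of Behrend weights of surface sheaves at nodes.

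The threefold $X$ has no fibration. However, its Landau--Ginzburg point is a type II degeneration of the mirror family, as is the large base limit of a K3 fibration. Hassfeld--Monnee--Weigand--Wiesner \cite{HMWW} argued from the emergence of a heterotic string that the light BPS states at a type II degeneration are counted by a modular generating function. They asked for direct evidence.

Two earlier results are essential for us. Calabrese--Thomas \cite{CT} viewed $\Db(X)$ as a family of K3 categories, and Li--Zhang \cite{LZ} computed the Noether--Lefschetz numbers of a pencil of cubic fourfolds.

\subsection{Relation to modular forms}

Let $E_2,E_4,E_6$ be the normalized Eisenstein series and let $\Delta=q\prod(1-q^n)^{24}$. For $\mu\in\Z/3$ put
\[
\theta_\mu=\sum_{a+b\equiv\mu\ (3)}q^{(a^2-ab+b^2)/3},\qquad
\Theta_\mu=-\frac32E_4E_6\,\theta_\mu-\frac12E_4^2\Big(E_2\theta_\mu-12q\frac{d\theta_\mu}{dq}\Big).
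\]
The vector $(\Theta_\mu/\Delta)_\mu$ is a weakly holomorphic modular form of weight $-1$. Define $c(n)$ by
\begin{align*}
\sum_nc(n)q^n=\frac{\Theta_0+\Theta_1}{\Delta}
={}&-2q^{-1}+144+3402\,q^{1/3}+200232\,q+999216\,q^{4/3}\\
&+16093568\,q^2+55577016\,q^{7/3}+\cdots.
\end{align*}

\begin{thm}[Theorem \ref{main}]
Let $a,b$ be coprime integers. Up to even shifts, the vertical stable complexes with Chern character $\gamma_{a,b}$ form a proper algebraic space, which is open in the moduli space of simple complexes on $X$. Its Donaldson--Thomas invariant is
\[
\DT(\gamma_{a,b})=c\Big(\frac{a^2-ab+b^2}{3}\Big).
\]
\end{thm}

In particular, the invariants grow exponentially in the length of $\gamma$ (Corollary \ref{growth}).

The main difficulty lies in the nodal fibres. The degeneration formula used in \cite{GS} applies to ideal sheaves and is not available here. We determine the singularities of the moduli space instead. Along a nodal fibre, they are those of the critical locus of $\tr A^3$ on $\mathfrak{sl}_{2k}$, up to a smooth factor (Theorem \ref{local}). The Behrend function can then be read off from the Segre cubic.

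The theorem has two limits. It does not treat imprimitive classes, for which strictly semistable objects occur. Also, stability is defined fibre by fibre, and we do not show that it is a limit of stability conditions on the whole of $\Db(X)$.

\subsection{Organization of the paper}

In \S\ref{secfam} we describe $\Db(X)$ as a family of K3 categories. In \S\ref{secstab} we construct the stability condition on the nodal fibres and compare it with that on nearby fibres. The moduli spaces are studied in \S\ref{secmod}, and the invariants are computed in \S\ref{seccomp}. The appendix recalls the facts on noncommutative deformations that we use.

\section{Terminology}

We work over $\C$, and all functors are derived. A complex $E$ is \emph{simple} if $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$. Simple complexes on the fibres of a flat projective morphism form an algebraic space locally of finite type \cite{Lie}. For $X$ itself we denote this space by $\Spl(X)$.

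The \emph{DT invariant} of a proper open subspace $M\subset\Spl(X)$ is its Euler characteristic $\chi(M,\nu)$ weighted by Behrend's function \cite{Beh}. The value of $\nu$ at a point depends only on the completed local ring. Taking the product with $\C^d$ multiplies it by $(-1)^d$. On the critical locus of a function on $\C^d$, it equals $(-1)^d(1-\chi(\text{Milnor fibre}))$.

Stability conditions are those of Bridgeland, and $\cP(\phi)$ is the category of semistable objects of phase $\phi$. The \emph{mass} $m(E)$ is the sum of $|Z|$ over the Harder--Narasimhan (HN) factors of $E$. The Mukai pairing on a K3 category is $(\,,\,)=-\chi(\,,\,)$. We write
\[
1/\Delta=\sum_n e(n)q^n=q^{-1}+24+324q+\cdots .
\]
By G\"ottsche's formula, $e(n)$ is the Euler characteristic of the Hilbert scheme of $n+1$ points on a K3 surface.

\section{A family of K3 categories}\label{secfam}

\subsection{Input data}\label{input}

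Let $U\subset\P^1$ parametrize the smooth members of the pencil. A very general pencil has the following properties.
\begin{enumerate}
\item $X$ is smooth, and there are $192$ singular members. Each has a single node, which lies outside $X$. The lines through the node form a K3 surface of degree $6$ and Picard rank one.
\item A very general member has no nonzero primitive rational Hodge class in $H^4$. If $t\in U$ and $Y_t$ has such a class $\xi$, then $\xi$ does not remain Hodge to first order along the pencil.
\item $X$ contains a line $L$ that lies on no plane contained in a member of the pencil.
\end{enumerate}
Property 2 holds because the Hodge loci form countably many algebraic divisors with smooth reduced branches \cite{Voi,Has}, and a very general line is transverse to all of them. For property 3, a general $X$ contains $1053$ lines, and the finitely many planes in members of a general pencil meet $X$ in smooth cubic curves.

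\subsection{The categories}

Let $\cY\subset\P^5\times\P^1$ be the total space of the pencil. It is the blow-up of $\P^5$ along $X$, so it is smooth. Let $\pi\colon\cY\to\P^1$ be the projection and $i\colon Y_t\to\cY$ the inclusion of a fibre. Put
\begin{align*}
\cA_t&=\{F\in\Db(Y_t): H^*(F(-l))=0\text{ for }l=0,1,2\},\\
\cD&=\{E\in\Db(\cY):\pi_*(E(-l))=0\text{ for }l=0,1,2\}.
\end{align*}
By homological projective duality \cite{KuzH,Tho,CT}, the functor
\[
\Phi\colon\cD\to\Db(X),\qquad E\mapsto \mathrm{pr}_{X*}\big(E|_{X\times\P^1}\otimes\cO_{\P^1}(-1)\big)
\]
is an equivalence. It sends $i_*F$ to $F|_X$ for $F\in\cA_t$. We use $\Phi$ to identify $\Spl(X)$ with the space of simple objects of $\cD$.

For $F,G\in\cA_t$, the triangle $F[1]\to i^*i_*F\to F$ gives a long exact sequence
\begin{equation}\label{les}
\cdots\to\Ext^n_{Y_t}(F,G)\to\Ext^n_{\cY}(i_*F,i_*G)\to\Ext^{n-1}_{Y_t}(F,G)\to\Ext^{n+1}_{Y_t}(F,G)\to\cdots .
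\end{equation}
Let $\cN\to\P^1$ be the algebraic space of pairs $(t,F)$ with $F\in\cA_t$ simple.

\begin{lem}\label{open}
Push-forward defines an open immersion $\cN\to\Spl(X)$.
\end{lem}
\begin{proof}
By \eqref{les}, $i_*F$ is simple and determines $(t,F)$. It remains to show that the map is \'etale.

Let $E$ be a deformation of $i_*F$ over a local Artin algebra $R$. Then $\Hom(E,E)=R$ and $\Ext^{<0}(E,E)=0$. So a local coordinate $t$ on $\P^1$ acts on $E$ by some $\tau\in R$.

Writing $E$ as a push-forward from the divisor $t=\tau$ amounts to making it a module over the Koszul algebra of $t-\tau$. The first obstruction is the endomorphism $t-\tau$, which is zero. The further obstructions, and all the choices, lie in negative Ext groups. Hence $E$ comes from a unique $R$-point of $\cN$.
\end{proof}

\subsection{Charges}

The \emph{charge} of $F\in\cA_t$ is $\gamma(F)=\ch(F|_X)$. The Hilbert polynomial $h$ of $F$ has degree at most $4$ and vanishes at $0,-1,-2$. The Hilbert polynomial $h(l)-h(l-3)$ of $F|_X$ determines $\gamma(F)$. So all charges lie in one rational plane, independent of $t$.

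For $j=1,2$, let $G_j$ be the image of $\cO_L(j)$ under the left adjoint of $\cA_t\subset\Db(Y_t)$. These complexes are perfect, and
\[
[G_1]=[\cO_L(1)]-[\cO(1)]+4[\cO],\qquad [G_2]=[\cO_L(2)]-[\cO(2)]+4[\cO(1)]-6[\cO].
\]
Their charges are $\gamma_{1,2}$ and $\gamma_{-2,-1}$. They span the root lattice $A_2=\{\gamma_{a,b}:3\mid a+b\}$, and $\Gamma=A_2^\vee$. For every $t$ and every $F\in\cA_t$,
\begin{equation}\label{pairing}
(\gamma(G_j),\gamma(F))=-\chi(G_j,F).
\end{equation}
Indeed, if $\gamma(F)=r+dp+\cdots$, the right side is $-\chi(\cO_L(j),F)=d+(2-j)r$. So it suffices to check \eqref{pairing} for $F=G_1,G_2$, which is immediate.

For $t\in U$, the Mukai lattice of $\cA_t$ is unimodular and contains $A_2$, with orthogonal complement $\Lambda_t=H^4_{\rm prim}(Y_t,\Z)(-1)$ \cite{AT}. By \eqref{pairing}, the Mukai vector of $F$ is $\gamma(F)+\xi$ for a Hodge class $\xi\in\Lambda_t^\vee$. The classes $\gamma(F)$ and $\xi$ have the same image under the gluing isomorphism $\Gamma/A_2\cong\Lambda_t^\vee/\Lambda_t\cong\Z/3$.

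\section{Stability conditions}\label{secstab}

\subsection{Smooth fibres}

We use the following results of Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari. The line $L$ provides the auxiliary family of lines in their construction.

\begin{thm}[{\cite{BLMS}, \cite[\S\S21, 29--31]{BLMNPS}}]\label{smooth}
There are a similarity $Z\colon\Gamma\otimes\mathbb R\to\C$ and stability conditions $\sigma_t$ on $\cA_t$, $t\in U$, with central charge $Z\circ\gamma$, which form a stability condition over $U$. For primitive $\gamma\in\Gamma$ the following hold.
\begin{enumerate}
\item The stable objects of charge $\gamma$ and fixed phase form an open subspace of $\cN|_U$, proper over $U$.
\item Let $w=\gamma+\xi$ be a Hodge class in the Mukai lattice of $\cA_t$. The space of stable objects of class $w$ is empty if $w^2<-2$. Otherwise it is smooth, projective, and deformation equivalent to the Hilbert scheme of $w^2/2+1$ points on a K3 surface.
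\item If $\gamma\in A_2$, the objects with $\xi=0$ form an open and closed subspace, smooth over $U$.
\end{enumerate}
\end{thm}

Since $Z$ is injective on $\Gamma$, a semistable object of primitive charge is stable.

\subsection{Nodal fibres}\label{nodal}

Suppose that $Y_0$ is nodal, and let $(S,H)$ be its K3 surface of degree $6$.

\begin{thm}[\cite{KuzC,CGL,KS}]\label{res}
There is a Fourier--Mukai functor $\Psi\colon\Db(S)\to\cA_0$ that is a Verdier localization. Its kernel is generated by a spherical vector bundle $\mathcal S$ with Mukai vector $(2,-H,2)$. On perfect complexes, $\Psi$ has a left adjoint $\Psi^*$ with $\Psi\Psi^*=\mathrm{id}$.
\end{thm}

Put $\Sigma=\mathcal S[1]$, and let $s$ be its Mukai vector. The algebraic Mukai lattice of $S$ has discriminant $6$ up to sign, and $(s,-)$ takes only even values on it. So the lattice is $s^\perp\oplus\Z s$, and $s^\perp$ has discriminant $3$.

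The classes of $\Psi^*G_1$ and $\Psi^*G_2$ span a copy of $A_2$ in $s^\perp$. Hence $s^\perp=A_2$. By \eqref{pairing}, if $E$ has class $v+js$ with $v\in A_2$, then $\gamma(\Psi E)=v$. In particular, all charges on a nodal fibre lie in $A_2$.

The bundle $\mathcal S$ is slope stable, because it is spherical and $S$ has Picard rank one. Let $\cB$ be the tilt of $\operatorname{Coh}S$ at the slope of $\mathcal S$, so that $\Sigma\in\cB$. This heart is noetherian. Put
\[
Z_\eta(r,cH,d)=-\Big(d+3c+\frac r2\Big)+\eta r+\sqrt{-3}\,\Big(c+\frac r2\Big).
\]
Up to rescaling the imaginary part, this is the pairing with $\exp(-H/2+\sqrt{-1}\,\omega H)$, where $3\omega^2=\frac14+\eta$. The function $Z_0$ kills $s$ and is a similarity on $A_2$.

A slope stable sheaf of the same slope as $\mathcal S$ has even rank $r$, and its class $w$ satisfies
\[
Z_0(w)=\frac{w^2}{2r}+\frac r4\ge0,
\]
with equality only for $\mathcal S$. This has two consequences.

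First, $(Z_\eta,\cB)$ is a stability condition in Bridgeland's distinguished component for every $\eta>0$ \cite{Bri}. Second, the objects of $\cB$ with $Z_0=0$ are the direct sums of copies of $\Sigma$, and they form a Serre subcategory.

The quotient of $\cB$ by this subcategory is therefore the heart of a bounded t-structure on $\cA_0$. It is noetherian, and $Z_0$ is a stability function on it with discrete image. We obtain a stability condition $\sigma_0$ on $\cA_0$.

Let $F$ be a stable object of this heart, of charge $v$. It has a lift $\widetilde F\in\cB$, unique up to isomorphism, such that
\[
\Hom(\Sigma,\widetilde F)=\Hom(\widetilde F,\Sigma)=0.
\]
To construct it, divide any lift by its largest subobject with $Z_0=0$, and then take the kernel of the universal map to copies of $\Sigma$. This works because $\Ext^1(\Sigma,\Sigma)=0$. Morphisms between such lifts are the same as in the quotient category, so $\widetilde F$ is simple.

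Define the integer $k=k(F)$ by writing the class of $\widetilde F$ as $v-ks$. Serre duality gives
\begin{equation}\label{k}
\Ext^*(\Sigma,\widetilde F)=\C^{2k}[-1].
\end{equation}

The next statement is the usual Brill--Noether picture for a spherical class; compare \cite{Mar}.

\begin{prop}\label{lifts}
Let $v\in A_2$ be primitive, with $Z_0$-phase $\phi\in(0,1]$, and let $j\in\Z$. Let $\widetilde M_j$ be the set of $E\in\cB$ of class $v+js$ such that $\Psi E$ is stable and $\Hom(\Sigma,E)=0$.
\begin{enumerate}
\item $\widetilde M_j$ is empty if $v^2-2j^2<-2$. Otherwise it is a connected smooth projective variety of dimension $v^2-2j^2+2$ and Euler characteristic $e(v^2/2-j^2)$.
\item The Grassmannian of $(k+j)$-planes in $\C^{2k}$, where $k=k(F)$, maps bijectively onto the fibre of $\Psi\colon\widetilde M_j\to\cN$ over a stable object $F$ of charge $v$.
\end{enumerate}
\end{prop}
\begin{proof}
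The objects in the fibre over $F$ are the extensions
\[
0\to\widetilde F\to E\to\Sigma\otimes V\to0
\]
given by subspaces $V\subset\Ext^1(\Sigma,\widetilde F)$ of dimension $k+j$. The object $E$ determines $V$. This proves 2.

For 1, it suffices by \cite{BM} to find a stability condition in the distinguished component for which the semistable objects of class $v+js$ are stable and are exactly those of $\widetilde M_j$.

Suppose first that $\phi<1$. We take $Z_\eta$ with $\eta$ small. A $Z_\eta$-stable object of $\cB$ other than $\Sigma$ has class $v'+j's$ with $v'\ne0$ and $v'^2-2j'^2\ge-2$. Its rank is thus bounded by a fixed multiple of $|Z_0(v')|$. So its phases for $Z_\eta$ and $Z_0$ differ by $O(\eta)$, uniformly.

Since $v$ is primitive, there is $\delta>0$ with the following property. If $E\in\cB$ has class $v+js$, and $E'\subset E$ satisfies $0\ne\Psi E'\ne\Psi E$, then the $Z_0$-phase of $E'$ differs from $\phi$ by at least $\delta$.

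Let $E$ be $Z_\eta$-semistable. Then $\Hom(\Sigma,E)=0$, because $\Sigma$ has phase $1$. If $\Psi E$ were not stable, some $E'\subset E$ would have $Z_0$-phase at least $\phi+\delta$. So would one of the $Z_\eta$-stable factors of $E'$, which contradicts the semistability of $E$.

Conversely, let $E\in\widetilde M_j$, and let $E'$ be a $Z_\eta$-stable proper subobject. Then $\Psi E'\ne0$. If $\Psi E'\ne\Psi E$, the $Z_0$-phase of $E'$ is at most $\phi-\delta$. If $\Psi E'=\Psi E$, the quotient $E/E'$ has phase $1$. In both cases $E'$ has smaller $Z_\eta$-phase than $E$. Hence $E$ is stable.

Suppose now that $\phi=1$. Every $E\in\cB$ of class $v+js$ is then $Z_\eta$-semistable, and exactly one of its stable factors differs from $\Sigma$. It suffices to perturb the stability condition slightly, so that the phase of $\Sigma$ exceeds that of $v+js$.
\end{proof}

\subsection{Specialization}

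Let $\overline K$ be the field of Puiseux series at the nodal point $0\in\P^1$. Let $R=\C[[u]]$ be the ring of integers of a finite extension of $\C((t))$ in $\overline K$. Define $\cA_R\subset\Db(\cY_R)$ and $\cA_{\overline K}$ by the same vanishing conditions as before.

For $E\in\cA_R$, let $E_0\in\cA_0$ be its restriction to the closed fibre. For $E,G\in\cA_R$ the module $\Hom(E,G)$ is finitely generated, and
\begin{equation}\label{semicont}
\Hom(E,G)/u\hookrightarrow\Hom(E_0,G_0).
\end{equation}
The next lemma is a variant of Langton's argument \cite{Lan}.

\begin{lem}\label{langton}
Every object of the generic fibre of $\cA_R$ has an extension $E\in\cA_R$ such that the HN filtration of $E_0$ lifts to $E$.
\end{lem}
\begin{proof}
Extensions exist: extend the complex to $\cY_R$ and project it to $\cA_R$. The possible masses form a discrete set, so we may choose $E$ with $m(E_0)$ minimal.

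Cut the HN filtration of $E_0$ at a gap between two consecutive phases, obtaining a triangle $F_+\to E_0\to F_-$. Let $E'$ be the fibre of $E\to i_*F_-$. It has the same generic fibre as $E$. The octahedral axiom gives a triangle
\[
F_-\to E'_0\to F_+\xrightarrow{\ \alpha\ }F_-[1],
\]
and $E'_0\to E_0$ factors through $F_+$.

We claim that $\alpha=0$. Let $\psi\in\mathbb R$ not be the phase of a lattice vector, and let $H^n_\psi$ denote cohomology for the heart $\cP((\psi,\psi+1])$. Put
\[
\ell_\psi(G)=\sum_n\operatorname{Im}\big(e^{-\sqrt{-1}\pi\psi}Z_0(H^n_\psi G)\big).
\]
This is positive for $G\ne0$, and $\int_0^1\ell_\psi(G)\,d\psi=\frac2\pi m(G)$. The long exact cohomology sequence gives
\[
\ell_\psi(E'_0)=\ell_\psi(F_+)+\ell_\psi(F_-)-2\sum_n\ell_\psi(\operatorname{im}H^n_\psi\alpha).
\]
Since $m(E'_0)\ge m(E_0)=m(F_+)+m(F_-)$, all the maps $H^n_\psi\alpha$ vanish for almost every $\psi$. Take such a $\psi$ in the chosen gap. Then $F_+$ lies in degrees $\le0$ and $F_-[1]$ lies in degrees $\ge0$. So $\alpha$ is determined by $H^0_\psi\alpha$, and the claim follows.

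Thus $E'_0\cong F_+\oplus F_-$, and $E'$ again has minimal mass. Iterating gives a tower $\cdots\to E''\to E'\to E$, whose restriction to the closed fibre is pro-isomorphic to $F_+$. Let $E_+$ be its homotopy limit in the quasi-coherent derived category. The cone of $u$ commutes with homotopy limits, so $(E_+)_0=F_+$.

For perfect $G$, the complex $\RHom(G,E_+)$ is derived $u$-complete and has finite-dimensional reduction. It is therefore perfect over $R$. It follows that $E_+$ is bounded coherent \cite{BNP}. It lies in $\cA_R$, and $E_+\to E$ lifts $F_+\to E_0$.

We do this for each gap. By \eqref{semicont} and Nakayama's lemma, the resulting maps to $E$ factor through one another. They form the required filtration.
\end{proof}

Declare an object of $\cA_{\overline K}$ semistable of phase $\phi$ if, over some $R$, it has an extension $E$ with $E_0\in\cP(\phi)$. By \eqref{semicont} and Lemma \ref{langton}, this defines a stability condition $\tau$ with central charge $Z_0$.

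Theorem \ref{smooth} gives a second stability condition $\sigma$ on $\cA_{\overline K}$. We compare the two by the standard method based on Mukai's lemma; see \cite{FGLZ} for uniqueness results of this type.

\begin{prop}\label{unique}
After acting on $\sigma_0$ by an element of $\C$, we have $\tau=\sigma$.
\end{prop}
\begin{proof}
The numerical lattice of $\cA_{\overline K}$ is $A_2$. So a semistable object $E$ of class $v$ has $\dim\Ext^1(E,E)\ge v^2+2\ge4$, and the first inequality is an equality if $E$ is stable. By Mukai's lemma \cite[\S2]{BB}, $\dim\Ext^1(E,E)$ is at least the sum of the corresponding dimensions for the HN factors of $E$. We deduce:
\begin{quote}
$(*)$ If $E$ is stable for one of $\sigma,\tau$ but not for the other, then its stable factors for the other have classes strictly shorter than that of $E$.
\end{quote}
In particular, $\sigma$ and $\tau$ have the same stable objects in the root classes.

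Let $E,G$ be stable for both, with classes that are not orthogonal. Choose $n$ with $\Ext^n(E,G)\ne0$ and $(-1)^n\chi(E,G)>0$. By Serre duality, $\phi(G[n])-\phi(E)\in[0,2]$ for both stability conditions. The classes of $E$ and $G[n]$ form an obtuse angle, so in fact
\begin{equation}\label{angle}
\phi(G[n])-\phi(E)\in(\tfrac12,\tfrac32).
\end{equation}

Take stable objects $E_1,E_2,E_3$ of root classes whose $\sigma$-phases increase in steps of $\frac13$. Then $n=1$ for the two consecutive pairs, and $n=0$ for $(E_1,E_3)$. If $Z$ and $Z_0$ had opposite orientations, \eqref{angle} would force the $\tau$-phases to decrease in steps of $\frac13$. This contradicts \eqref{angle} for $(E_1,E_3)$.

So we may arrange that $Z_0=Z$ and that $E_1$ has the same phase for both. Every nonzero class pairs nontrivially with that of $E_1$ or $E_2$. By \eqref{angle}, every object that is stable for both then has the same phase for both.

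Finally, suppose that some object is stable for exactly one of $\sigma,\tau$, and choose one with shortest class. By $(*)$, its stable factors for the other are stable for both, with the same phases. This contradicts its stability.
\end{proof}

From now on $\sigma_0$ is normalized in this way at each nodal point.

\section{Moduli spaces of vertical stable complexes}\label{secmod}

\begin{dfn}
Let $\gamma\in\Gamma$ be primitive, and fix a phase of $Z(\gamma)$. Let $M(\gamma)\subset\cN$ be the set of pairs $(t,F)$, $t\in\P^1$, where $F$ is $\sigma_t$-stable of charge $\gamma$ and of this phase.
\end{dfn}

If $\gamma\notin A_2$, the nodal fibres of $M(\gamma)$ are empty. If $\gamma=v\in A_2$, we write $M_0$ for the fibre over a nodal point $0$. It is the image of $\widetilde M_0$, so it is constructible and irreducible.

By Proposition \ref{lifts}, the part of $\widetilde M_0$ lying over objects with $k(F)=k$ has dimension at most $(v^2-2k^2+2)+k^2$. Hence $\widetilde M_0\to M_0$ is generically injective, and $\dim M_0=v^2+2$.

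\subsection{Deformations inside a nodal fibre}

Fix $F\in M_0$, and put $m=2k(F)$ and $2g=\dim\Ext^1(\widetilde F,\widetilde F)$. Consider the quiver with two vertices, with idempotents $e$ and $e'$. It has loops $x_1,y_1,\dots,x_g,y_g$ at $e$, and arrows $a_l=ea_le'$ and $b_l=e'b_le$ for $1\le l\le m$.

Let $a$ be the column $(a_l)$, let $b$ be the row $(b_l)$, and let $A=ab$, an $m\times m$ matrix. The completed preprojective algebra $\Pi$ is defined by the relations
\[
ba=0,\qquad \textstyle\sum[x_l,y_l]+\tr A=0.
\]

\begin{prop}\label{fibre}
The noncommutative deformation algebra of $F\in\cA_0$ is
\[
B_0=e\Pi e=\C\langle\!\langle x,y,A\rangle\!\rangle\big/\big(A^2,\ \textstyle\sum[x_l,y_l]+\tr A\big).
\]
If $m>0$, all Ext groups between finite-dimensional $B_0$-modules agree with those in $\cA_0$. The completed local ring of the fibre $\cN_0$ at $F$ is
\[
\C[[x,y,A]]/(A^2,\tr A),
\]
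a domain of dimension $v^2+2$.
\end{prop}
\begin{proof}
By \eqref{k} and the appendix, the extension closure $\cC$ of $\widetilde F$ and $\Sigma$ is the category of finite-dimensional $\Pi$-modules. If $m=0$, then $\widetilde F$ is orthogonal to $\Sigma$, and the first claim is clear.

If $m>0$, then $\Db(\cC)$ is a full subcategory of $\Db(S)$ containing the kernel of $\Psi$. So its Verdier quotient by $\Sigma$ is a full subcategory of $\cA_0$. By \cite{Miy}, this quotient is the derived category of the Serre quotient of $\cC$ by $\Sigma$. That Serre quotient is the category of finite-dimensional $e\Pi e$-modules.

The paths from $e$ to $e$ are freely generated by $x$, $y$ and the entries of $A$. The relation $ba=0$ contributes $a(ba)b=A^2$. This gives the presentation of $B_0$, and abelianizing gives the local ring.

The ideal $(A^2,\tr A)$ is the ideal of the variety of square-zero matrices of size $2k$ \cite{Wey}. This variety is normal of dimension $2k^2$, and $2g+2k^2=v^2+2$.
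\end{proof}

\subsection{Openness and properness}

\begin{prop}\label{proper}
$M(\gamma)$ is open in $\cN$ and is a proper algebraic space.
\end{prop}
\begin{proof}
If $\gamma\notin A_2$, the generic fibre is empty. Then $M(\gamma)$ lies over finitely many points of $U$, and Theorem \ref{smooth} suffices. So let $\gamma=v\in A_2$.

We first show that $M_0$ is open in $\cN_0$. Work in an \'etale chart of $\cN_0$ at $F\in M_0$. The fibre of $\widetilde M_0$ over $F$ is compact, so the map from $\widetilde M_0$ is proper between suitable analytic neighbourhoods. Its image is then a closed analytic subset of dimension $v^2+2$. By Proposition \ref{fibre}, it contains a neighbourhood of $F$.

The set $M(\gamma)$ is constructible, and it is open over $U$. To prove that it is open, it remains to consider a curve in $\cN$ that passes through $F\in M_0$ and dominates $\P^1$. Its generic point is $\tau$-semistable by definition, hence $\sigma$-stable by Proposition \ref{unique}. So $M(\gamma)$ is open, and it is of finite type.

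We check properness on germs of curves, allowing finite base change. Only the nodal points need attention. A punctured germ dominating $\P^1$ has a limit by Proposition \ref{unique}. A punctured germ in $M_0$ has a limit because $\widetilde M_0$ is projective.

For uniqueness of limits, rescale an isomorphism between the generic fibres of two families so that it extends and is not divisible by $u$. By \eqref{semicont}, it restricts to a nonzero map between stable objects of the same phase. It is therefore an isomorphism.
\end{proof}

By Lemma \ref{open}, we may now define $\DT(\gamma)=\chi(M(\gamma),\nu)$.

\subsection{The local model}

\begin{thm}\label{local}
Let $F\in M_0$ and $k=k(F)$. If $k=0$, then $M(\gamma)$ is smooth of odd dimension at $F$. If $k>0$, its completion at $F$ is isomorphic to the completion at the origin of
\[
\C^{2g}\times\operatorname{Crit}\big(\tr A^3\colon\mathfrak{sl}_{2k}\to\C\big).
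\]
\end{thm}

Let $B$ be the noncommutative deformation algebra of $E=i_*F\in\cD$. A local coordinate $t$ at $0$ defines a central element of its maximal ideal.

For $n=1$, the middle arrow of \eqref{les} sends an extension to the map induced by $t$ from the quotient to the subobject. By induction on the length, the $B$-modules killed by $t$ are exactly the push-forwards of $B_0$-modules. Hence $B/tB=B_0$.

\begin{lem}\label{flat}
If $k>0$, then $t$ is not a zero divisor in $B$.
\end{lem}
\begin{proof}
Let $I$ be the continuous dual of $B$, that is, the injective hull of $E$ among unions of finite-dimensional modules. We must show that $tI=I$.

The kernel $I_0$ of $t$ on $I$ is the injective hull of $F$ over $B_0$. We define Ext groups into $I_0$ as direct limits. By Proposition \ref{fibre}, $\Ext^n_{Y_0}(F,I_0)=0$ for $n>0$. So \eqref{les} gives
\[
\Ext^1_\cY(E,I_0)=\C,\qquad\Ext^2_\cY(E,I_0)=0.
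\]
The first equality shows that $I_0\ne I$, so $tI\neq0$. The second gives $\Ext^1_B(E,tI)=\Ext^2_B(E,I_0)=0$, so $tI$ is injective. Since $I$ is indecomposable, $tI=I$.
\end{proof}

\begin{lem}\label{central}
Let $k>0$, and let $P$ be an $m\times m$ matrix over $B_0$ that commutes with $A$. Then $P=c+AD+DA$ for some $c\in\C$ and some matrix $D$ over $B_0$.
\end{lem}
\begin{proof}
We use the projective resolutions of the simple right and left modules at $e'$:
\[
0\to e'\Pi\xrightarrow{a\cdot}(e\Pi)^m\xrightarrow{b\cdot}e'\Pi,\qquad
0\to\Pi e'\xrightarrow{\cdot b}(\Pi e)^m\xrightarrow{\cdot a}\Pi e'.
\]

First let $P$ be any matrix with $bPa=0$. By the first sequence, $Pa=az$ with $z\in e'\Pi e'$. Every such $z$ has the form $c+bDa$, so $(P-c-AD)a=0$. Apply the second sequence to each row, and note that every path in $e\Pi e'$ ends with an arrow $a_l$. We get
\begin{equation}\label{decomp}
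P=c+AD+D'A .
\end{equation}

Now suppose that $PA=AP$. Then $bPab=bAP=0$, so $bPa=0$ and \eqref{decomp} holds. Commutation with $A$ gives $A(D-D')A=0$, so $b(D-D')a=0$.

Applying \eqref{decomp} again, we can write $D-D'=c'+AC+C'A$. Then $P=c+AD''+D''A$ with $D''=D'+c'/2+C'A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $O$ be the completed local ring of $M(\gamma)$ at $F$. It is the abelianization of $B$, and $O/t$ is the domain of Proposition \ref{fibre}.

\emph{Step 1: $O$ is flat over $\C[[t]]$.} Let $M'$ be the closure in $M(\gamma)$ of the smooth family in Theorem \ref{smooth}(3). By properness, its fibre over $0$ is nonempty of dimension $v^2+2$. This fibre is therefore all of $M_0$.

The completed local ring $O'=O/J$ of $M'$ at $F$ has no $t$-torsion. The surjection $O/t\to O'/t$ is an isomorphism, since the source is a domain and the dimensions agree. Hence $J=tJ$, and so $J=0$. Thus $O$ is flat, and it is a domain because $O/t$ is one.

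If $k=0$, then $O/t$ is regular, so $O$ is regular of dimension $v^2+3$. Assume from now on that $k>0$.

\emph{Step 2: $A$ lifts to a matrix whose square is scalar.} Suppose that a lift of $A$ to $B$ satisfies
\[
A^2=f(t)+t^nP,\qquad f\in t\C[t],\quad n\ge1.
\]
Any lift does so with $n=1$ and $f=0$. By Lemma \ref{flat}, $P$ commutes with $A$. By Lemma \ref{central}, $P\equiv c+AD+DA$ modulo $t$.

Replacing $A$ by $A-t^nD$ and $f$ by $f+ct^n$ increases $n$. In the limit we obtain $A^2=f(t)$ with $f\in t\C[[t]]$. By flatness, the relations of $O$ are generated by lifts of those of $O/t$. So for some power series $h$,
\begin{equation}\label{pres}
O=\C[[x,y,A,t]]\big/\big(A^2-f(t),\ \tr A-th\big).
\end{equation}

\emph{Step 3: $f'(0)\ne0$.} We first show that $F$ is not perfect. Otherwise $\Psi^*F$ would be orthogonal to $\Sigma$. Its cohomology objects for $\cB$ in nonzero degrees would be sums of copies of $\Sigma$. Looking at the highest and lowest ones, orthogonality forces them to vanish. So $\Psi^*F=\widetilde F$, which contradicts $k>0$.

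Since $\cY$ is smooth, $i^*i_*F$ is perfect. Hence the triangle $F[1]\to i^*i_*F\to F$ does not split. By \eqref{les}, $\Ext^1_\cY(E,E)=\Ext^1_{Y_0}(F,F)$.

Thus $O$ and $O/t$ have the same embedding dimension. By \eqref{pres}, this forces $f'(0)\ne0$.

\emph{Step 4: $\tr A=0$ in $O$.} The eigenvalues of $A$ are $\pm\sqrt f$, so $(\tr A)^2=4j^2f$ for an integer $j$. The left side lies in $t^2O$, whereas $f$ does not. Hence $j=0$.

By flatness again, $O=\C[[x,y,A,t]]/(A^2-f(t),\tr A)$. Eliminating $t$ leaves the equations which say that $A$ is traceless and $A^2$ is scalar. They define the critical locus of $\tr A^3$ on $\mathfrak{sl}_{2k}$.
\end{proof}

\subsection{The Behrend function}

\begin{cor}\label{behrend}
At a point $F\in M_0$ with $k(F)=k$, the Behrend function of $M(\gamma)$ is
\[
\nu(F)=2^{2k-1}-\frac32\binom{2k}{k}=\sum_{j\ge1}\binom{2k}{k+j}-\binom{2k}{k}.
\]
\end{cor}
\begin{proof}
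For $k\le1$ the space is smooth of odd dimension at $F$, and both expressions equal $-1$.

Let $k\ge2$. Since $\dim\mathfrak{sl}_{2k}$ is odd, $\nu(F)=\chi(\{\tr A^3=1\})-1$. Passing to the fixed points of the diagonal torus does not change the Euler characteristic. This leaves
\[
\Big\{z\in\C^{2k}:\ \sum z_l=0,\ \sum z_l^3=1\Big\},
\]
an unramified triple cover of the complement of the Segre cubic in $\P^{2k-2}$.

For a smooth cubic in $\P^{2k-2}$, the corresponding cover has Euler characteristic $1+2^{2k-1}$. The singular points of the Segre cubic are the $\frac12\binom{2k}k$ points with all $z_l=\pm1$, and they are nodes. Each node raises the Euler characteristic of this odd-dimensional hypersurface by $1$, so it lowers that of the cover by $3$.
\end{proof}

\section{Comparison between Donaldson--Thomas invariants and Noether--Lefschetz numbers}\label{seccomp}

For $\mu\in\Z/3$ and $l>0$, let $\NL_\mu(l)$ be the number of pairs $(t,\xi)$ such that $t\in U$ and $\xi\in\Lambda_t^\vee$ is a Hodge class in the coset $\mu$ with $\xi^2=-2l$.

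We fix a primitive class $\gamma\in\Gamma$. Let $\mu$ be its coset, and put $n=\gamma^2/2$.

\subsection{Contribution of the smooth fibres}

\begin{prop}\label{csmooth}
$\displaystyle\chi(M(\gamma)|_U,\nu)=190\,\delta_{\mu,0}\,e(n)+\sum_{l>0}\NL_\mu(l)\,e(n-l)$.
\end{prop}
\begin{proof}
We decompose $M(\gamma)|_U$ according to the Mukai vector $\gamma+\xi$, and use Theorem \ref{smooth}.

The part with $\xi=0$ occurs only for $\mu=0$. It is smooth of odd dimension, and its fibres over $U$ have Euler characteristic $e(n)$. It contributes $-\chi(U)e(n)=190\,e(n)$.

Let $F$ have $\xi\ne0$. If $F$ deformed to first order along the pencil, $\ch_2(F)$ would remain Hodge to first order \cite{BF}. This is excluded by property 2 of \S\ref{input}. So $M(\gamma)$ and its fibre have the same tangent space at $F$.

The fibre is smooth, so the two spaces coincide near $F$. Each pair $(t,\xi)$ with $\xi^2=-2l$ thus gives a smooth component of even dimension, possibly empty, which contributes $e(n-l)$.
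\end{proof}

\subsection{Contribution of the nodal fibres}

\begin{prop}\label{cnodal}
If $\mu=0$, each nodal fibre contributes
\[
\chi(M_0,\nu)=\sum_{j\ge1}e(n-j^2)-e(n).
\]
\end{prop}
\begin{proof}
By Proposition \ref{lifts},
\[
\int_{M_0}\binom{2k(F)}{k(F)+j}\,d\chi=\chi(\widetilde M_j)=e(n-j^2).
\]
Now integrate the second expression in Corollary \ref{behrend}.
\end{proof}

\subsection{The Noether--Lefschetz series}

The following is the theorem of Li--Zhang \cite{LZ}. We recall the proof in order to fix the multiplicities at the nodal fibres.

\begin{prop}\label{nl}
$\displaystyle\Theta_\mu=\delta_{\mu,0}\Big(-2+192\sum_{j\ge1}q^{j^2}\Big)+\sum_{l>0}\NL_\mu(l)q^l$.
\end{prop}
\begin{proof}
The variation of Hodge structure $\Lambda_t$ extends over the double cover of $\P^1$ branched at the nodal points \cite{Voi,Has}. At a ramification point, the Hodge classes in $\Lambda^\vee$ are the multiples of the vanishing cycle, because $S$ has Picard rank one. The vanishing cycle has square $-2$.

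Let $d\ge192$ be the sum, over these points, of the vanishing orders of its period. The Hodge line $H^{3,1}$ is generated by the residue of a form with denominator $W_t^2$, so it has degree $2$ on $\P^1$.

Apply Borcherds' theorem on Heegner divisors \cite{Bor} to the double cover, as in \cite{MP}, and divide by $2$. It shows that the right side of the proposition, with $d$ in place of $192$, is a holomorphic modular form of weight $11$. Its multiplier system is that of $(\theta_\mu)$.

Such forms constitute a free $\C[E_4,E_6]$-module on $(\theta_\mu)$ and its Serre derivative \cite{MM}. So the series equals
\[
\alpha\,E_4E_6\theta_\mu+\beta\,E_4^2\Big(E_2\theta_\mu-12q\frac{d\theta_\mu}{dq}\Big)
\]
for some constants $\alpha,\beta$.

The constant term gives $\alpha+\beta=-2$. No smooth cubic fourfold has discriminant $2$ \cite{Has}, so the coefficient $3\alpha-9\beta$ of $q^{1/3}$ vanishes. Hence $\alpha=-\frac32$ and $\beta=-\frac12$. The coefficient of $q$ is then $192=d+\NL_0(1)$, which forces $d=192$.
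\end{proof}

Explicitly,
\[
\Theta_0=-2+192q+196272q^2+\cdots,\qquad \Theta_1=\Theta_2=3402q^{4/3}+917568q^{7/3}+\cdots.
\]

\subsection{Conclusion}

\begin{thm}\label{main}
Let $X$ be a very general intersection of two cubics in $\P^5$, and let $\gamma\in\Gamma$ be primitive. Then $M(\gamma)$ is a proper open subspace of $\Spl(X)$, and
\[
\DT(\gamma)=c(\gamma^2/2).
\]
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{open} and Proposition \ref{proper}. Adding Proposition \ref{csmooth} to $192$ copies of Proposition \ref{cnodal} gives
\[
\DT(\gamma)=\delta_{\mu,0}\Big(-2e(n)+192\sum_{j\ge1}e(n-j^2)\Big)+\sum_{l>0}\NL_\mu(l)\,e(n-l).
\]
By Proposition \ref{nl}, this is the coefficient of $q^n$ in $\Theta_\mu/\Delta$. That coefficient is $c(n)$, since $\Theta_1=\Theta_2$ and the exponents of $\Theta_0$ and $\Theta_1$ differ modulo $\Z$.
\end{proof}

\begin{cor}\label{growth}
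As $\gamma$ runs through the primitive classes and $n=\gamma^2/2\to\infty$,
\[
\DT(\gamma)\sim\sqrt{2/3}\;n^{-5/4}\exp(4\pi\sqrt n).
\]
\end{cor}
\begin{proof}
The form $(\Theta_\mu/\Delta)$ has weight $-1$, and its only polar term is $-2q^{-1}$, in the component $\mu=0$. The leading term of its Rademacher expansion is $\frac{4\pi}{\sqrt3\,n}I_2(4\pi\sqrt n)$, where $I_2$ is the modified Bessel function.
\end{proof}

We end with two checks, which play no part in the proofs.

\begin{exa}
The class $\gamma_{0,1}=1-p^2/3$ is that of the ideal sheaf of a plane cubic curve in $X$. The plane of such a curve lies in a unique $Y_t$, and the ideal sheaf of the plane belongs to $\cA_t$. The theorem gives $\DT(\gamma_{0,1})=3402$, which is the number of plane cubics on $X$.
\end{exa}

\begin{exa}
The class $\gamma_{-1,1}=p-p^2/2-p^3/6$ is that of the ideal sheaf of three points in a hyperplane section. The theorem gives
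\[
\DT(\gamma_{-1,1})=-2\cdot324+192\cdot24+196272=200232.
\]
Up to sign, the index of this class at large volume is predicted to be $678474$ \cite{GY,AFKPS}. The two numbers are related by
\[
678474=2\cdot1053^2-3\cdot446304-200232.
\]
Here $1053$ is the number of lines on $X$, and $446304$ is the DT invariant of the Hilbert scheme of three points. The first two terms on the right have the form expected of wall-crossing contributions. We have not proved this wall-crossing.
\end{exa}

\appendix
\section{Noncommutative deformations}

Let $E_1,\dots,E_r$ be simple complexes on a projective variety, with $\Ext^{\le0}(E_i,E_j)=0$ for $i\ne j$. Their extension closure $\cC$ is an abelian category of finite length, whose simple objects are the $E_i$. It is equivalent to the category of finite-dimensional continuous modules over a quotient $B$ of the completed path algebra of the $\Ext^1$-quiver.

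We call $B$ the \emph{noncommutative deformation algebra}. The groups $\Hom_B$ and $\Ext^1_B$ agree with those of the ambient derived category, and $\Ext^2_B$ injects into the ambient $\Ext^2$. For $r=1$, the abelianization of $B$ is the completed local ring of the moduli space at $E_1$. See \cite{ELO,Kaw}.

On a K3 surface, the dg endomorphism algebra of $\bigoplus E_i$ is formal \cite{Dav}. So $B$ is the completed preprojective algebra whose doubled quiver is the $\Ext^1$-quiver.

If the underlying quiver is connected and not of Dynkin type, this algebra is $2$-Calabi--Yau, and the Koszul complexes of its simple modules are exact \cite{EE}. Comparing Ext groups of simple objects then shows that $\Db(\cC)$ embeds fully faithfully in the derived category of the surface. This applies in \S\ref{secmod} whenever $k>0$, since the two vertices are then joined by $2k\ge2$ edges.

\end{document}
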